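\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\mR{{\mathbb R}}\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mN{{\mathbb N}}
\def\mD{{\mathbb D}}\def\mQ{{\mathbb Q}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cK{{\mathcal K}}\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}\def\cL{{\mathcal L}}\def\cJ{{\mathcal J}}
\def\bX{{\mathbf X}}\def\bx{{\mathbf x}}\def\be{{\mathbf e}}\def\1{{\mathbf 1}}
\def\fa{{\mathfrak a}}\def\e{{\rm e}}\def\dif{{\rm d}}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\le{\leqslant}\def\ge{\geqslant}
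\def\Da{\Delta^{\alpha/2}}
\allowdisplaybreaks

\begin{document}

\title[Sharp interaction range for the Burgers SDE]{The sharp interaction range for propagation of chaos to the density dependent Burgers SDE driven by $\alpha$-stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which local interactions produce the density dependent SDE of the viscous or fractal Burgers equation on $\mR^d$. Consider $N$ particles driven by $\alpha$-stable processes, $\alpha\in(1,2]$, with a symmetric pair interaction of range $\eps\to0$. For $d>\alpha$, we prove that they converge to this SDE if and only if $N\eps^{d-\alpha}\to\infty$, and we give rates in relative entropy and along trajectories. Earlier results in this setting require the moderate regime $N\eps^d\to\infty$. If $N\eps^{d-\alpha}$ has a positive finite limit, chaos still propagates, but towards a process whose jump rate depends on its density. If $N\eps^{d-\alpha}\to0$, the particles become free. For $d=1$ every range is allowed, and for planar Brownian motion every polynomial range is allowed.
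\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\alpha\in(1,2]$. Let $(L_t)_{t\ge0}$ be the L\'evy process in $\mR^d$ with $\mE\e^{i\xi\cdot L_t}=\e^{-t|\xi|^\alpha}$, whose generator is $\Da:=-(-\Delta)^{\alpha/2}$. This paper is concerned with the density dependent stochastic differential equation (DDSDE)
\begin{align}\label{SDE}
\dif \bar X_t=\rho_t(\bar X_t)\,\be\,\dif t+\dif L_t,
\end{align}
where $\be:=(1,0,\dots,0)$ and $\rho_t$ is the density of $\bar X_t$. Its Fokker--Planck equation is the viscous ($\alpha=2$) or fractal ($\alpha<2$) Burgers equation
\begin{align}\label{PDE}
\partial_t\rho=\Da\rho-\partial_1(\rho^2).
\end{align}

Equation \eqref{SDE} is the original example of an SDE with a drift of the form $b(t,x,\rho_t(x))$. For Brownian noise such equations were studied systematically by Barbu and R\"ockner \cite{BR18,BR20}. For $\alpha\in(1,2)$, Wu and Hao \cite{WH23} proved weak and strong well-posedness. A DDSDE is meant to describe one member of a large population with purely local interaction, and the problem of deriving \eqref{SDE} from such a population goes back to McKean \cite{Mc67}. Let $V$ be a smooth even probability density with compact support in the open unit ball, and put $V_\eps:=\eps^{-d}V(\cdot/\eps)$. The particle system is
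\begin{align}\label{PS}
X^i_t=X^i_0+A^i_t\,\be+L^i_t,\qquad A^i_t:=\frac1N\sum_{j\ne i}\int_0^tV_\eps(X^i_s-X^j_s)\dif s,\qquad 1\le i\le N.
\end{align}
Here $N\ge2$, $\eps=\eps_N\in(0,1/2]$, the $X^i_0$ have density $\rho_0$, the $L^i$ are copies of $L$, and all of these are independent. The question is how fast $\eps$ may tend to zero.

\medskip

For $d=1$ and $\alpha=2$ the answer is classical. After the works of Calderoni and Pulvirenti \cite{CP83}, Gutkin and Kac \cite{GK83}, Osada and Kotani \cite{OK85} and Sznitman \cite{Sz86}, one knows that even the Dirac interaction is allowed. In general dimension, Oelschl\"ager \cite{Oe85} introduced the moderate regime $\eps=N^{-a}$, $a<1/d$; see also \cite{MR87}. Quantitative results for moderate interactions are given in \cite{JM98,HRZ22,ORT,BM26}. Stable noises are treated by Funaki and Woyczy\'nski \cite{FW98}, and by Song, Hao and Ye \cite{SHY25} for equations of the type considered in \cite{WH23}.

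To our knowledge, if $d\ge2$ or $\alpha<2$, all known derivations of \eqref{SDE} from \eqref{PS} need at least $N\eps^d\to\infty$. This condition says that a particle has many others within its range, so that its drift obeys a law of large numbers at each time. When $N\eps^d\to0$, the drift is zero most of the time and very large otherwise, and only its time integral can converge.

\medskip

On the other hand, Sznitman \cite[Chapter II]{Sz91} computed the second moment of $A^1_t$ when the $X^i$ are replaced by \emph{independent} Brownian motions. He found that, for $d\ge3$, averaging persists up to $a=1/(d-2)$. We prove that this exponent, and $1/(d-\alpha)$ for stable noise, is the exact threshold for the interacting system. We also identify the limit at the threshold and beyond it. The relevant parameter is
\begin{align*}
\kappa_N:=\begin{cases}(N\eps^{d-\alpha})^{-1},& d>\alpha,\\ N^{-1}\log(1/\eps),& d=\alpha=2,\\ N^{-1},& d=1.\end{cases}
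\end{align*}
For $d>\alpha$, one encounter lasts a time of order $\eps^\alpha$ and moves both partners by a distance of order $\kappa_N$. Near the threshold this distance is much larger than $\eps$, so the interaction is not a small perturbation of the noise at its own scale.

\medskip

Two features of \eqref{PS} compensate for this. Since $V$ is even, the drift on $\mR^{dN}$ is divergence free. Moreover, the components of the particles orthogonal to $\be$ are independent. The second fact forces the empirical measure to be spread over almost $d-1$ dimensions. Because $\alpha>1$, this is enough to bound the field felt by one particle in a Kato norm. The first fact turns such bounds into estimates along the trajectories, whatever the size of the drift.

Several tools are borrowed. The Feynman--Kac bound in Section \ref{Sec3} comes from the theory of hydrodynamic limits \cite{GPV88,KL99}, and \eqref{Ito} is a non-stationary form of the Kipnis--Varadhan inequality, or It\^o trick \cite{KV86,GJ13}. Incompressibility is also the source of the a priori bounds for vortex systems in \cite{FHM14}. Section \ref{Sec4} follows the relative entropy method of Yau \cite{Ya91} and Jabin and Wang \cite{JW18}. The new step there is Proposition \ref{key}, which controls approximate Dirac kernels with an error $\kappa_N$. The critical scaling is the one known for coagulating Brownian particles \cite{LN80,HR07}.

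\medskip

We make the following assumption throughout.
\begin{enumerate}
\item[\bf(H)] $\rho_0$ is a smooth positive probability density with $\int\log(1+|x|)\rho_0(x)\dif x<\infty$, and $|\nabla^k\rho_0|/\rho_0$ is bounded for each $k\in\mN$. If $d=\alpha=2$, then $\eps\ge N^{-\theta}$ for some fixed $\theta>0$.
\end{enumerate}
For instance, $\rho_0$ may be a multiple of $(1+|x|^2)^{-d}$. By Lemma \ref{Burg} below, \eqref{PDE} has a smooth solution with $0<\rho\le\|\rho_0\|_\infty$. Let $\bar X^i$ solve \eqref{SDE} with this $\rho$, the initial value $X^i_0$ and the noise $L^i$. The $\bar X^i$ are independent, and $\bar X^i_t$ has density $\rho_t$ by uniqueness for the linear Fokker--Planck equation. For $\alpha<2$, this is the solution given by \cite[Theorem 1.2]{WH23} for $b(u)=(u\wedge\|\rho_0\|_\infty)\be$.

\medskip

To describe the critical limit, let $d>\alpha$ and $\kappa\in(0,\infty)$. Let $Y$ have density $V$ and be independent of $L$. Define
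\begin{align}\label{defJ}
\fa:=\int_0^\infty V(Y+L_{2s})\dif s,\qquad \cJ_\kappa\varphi(x):=\mE\,\partial_1\varphi(x+\kappa\fa\be).
\end{align}
Then $0<\fa<\infty$ a.s., since $L$ is right continuous and transient. We shall see in Lemma \ref{two} that $\cJ_\kappa$ is a jump operator: there is a finite measure $\varpi$ on $(0,\infty)$, independent of $\kappa$, such that
\begin{align}\label{jump}
\cJ_\kappa\varphi(x)=\frac1\kappa\int_0^\infty\big(\varphi(x+\kappa a\be)-\varphi(x)\big)\varpi(\dif a).
\end{align}
Fix $T>0$, and let $\mD$ be the Skorokhod space of c\`adl\`ag paths from $[0,T]$ to $\mR^d$.

\begin{definition}[Critical martingale problem]
A probability measure $\mQ$ on $\mD$ solves $({\rm MP}_\kappa)$ if the coordinate process $X$ has the following properties under $\mQ$.
\begin{enumerate}[(i)]
\item $X_0$ has density $\rho_0$, and $X_t$ has a density $\rho^\kappa_t$ for a.e.\ $t$, with $\rho^\kappa\in L^2([0,T]\times\mR^d)$.
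\item For each $\varphi\in C_c^\infty(\mR^d)$, the process $\varphi(X_t)-\int_0^t(\Da\varphi+\rho^\kappa_s\cJ_\kappa\varphi)(X_s)\dif s$ is a martingale.
\end{enumerate}
\end{definition}

Thus $X$ moves like $L$ and, in addition, jumps by $\kappa a\be$ at rate $\kappa^{-1}\rho^\kappa_t(X_{t-})\varpi(\dif a)$. Let $f^N_t$ be the density of $\bX_t:=(X^1_t,\dots,X^N_t)$, and let $f^{N,k}_t$ be its $k$-particle marginal. Our main result is the following.

\begin{theorem}\label{Main}
Let $d\ge1$, $\alpha\in(1,2]$ and $T>0$, and assume {\bf(H)}.

\smallskip\noindent
{\bf(Subcritical range)} There are $\kappa_*,c>0$, depending only on $T,d,\alpha,V,\rho_0$ (and on $\theta$ if $d=\alpha=2$), such that if $\kappa_N\le\kappa_*$, then for all $t\in[0,T]$ and $1\le i,k\le N$,
\begin{align}
\frac1N\int f^N_t\log\frac{f^N_t}{\rho_t^{\otimes N}}&\le c\,(\kappa_N+\eps^4),\label{M1}\\
\|f^{N,k}_t-\rho_t^{\otimes k}\|_1&\le c\sqrt k\,(\sqrt{\kappa_N}+\eps^2),\label{M2}\\
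\mE|X^i_t-\bar X^i_t|&\le c\,(\sqrt{\kappa_N}+\eps^2).\label{M3}
\end{align}
{\bf(Critical range)} Let $d>\alpha$ and $\kappa_N\to\kappa\in(0,\infty)$. Then $({\rm MP}_\kappa)$ has a unique solution $\mQ_\kappa$. For every $k$, the finite dimensional distributions of $(X^1,\dots,X^k)$ converge to those of $\mQ_\kappa^{\otimes k}$. The density $\rho^\kappa$ is bounded by $\|\rho_0\|_\infty$ and solves
\begin{align}\label{PDEk}
\partial_t\rho^\kappa=\Da\rho^\kappa-\partial_1\mE\big[\rho^\kappa(\cdot-\kappa\fa\be)^2\big].
\end{align}
{\bf(Supercritical range)} Let $d>\alpha$ and $\kappa_N\to\infty$. Then
$$
\lim_{N\to\infty}\mP\big(X^1_t=X^1_0+L^1_t\ \text{ for all }t\in[0,T]\big)=1.
$$
{\bf(Sharpness)} Let $d>\alpha$ and $\eps_N\to0$. The law of $X^1_t$ converges weakly to $\rho_t(x)\dif x$ for every $t\in[0,T]$ if and only if $N\eps_N^{d-\alpha}\to\infty$.
\end{theorem}

\begin{remark}
Let $\eps=N^{-a}$ with $a>0$. The limit is \eqref{SDE} exactly for $a<1/(d-\alpha)$ if $d>\alpha$, and for all $a$ otherwise. For Brownian motion in $\mR^3$, the moderate range $a<1/3$ is thus replaced by $a<1$. For $d=1$ the rate is $N^{-1/2}+\eps^2$, with no relation between $\eps$ and $N$. Equation \eqref{PDEk} is a dissipative form of the nonlocal conservation laws of Du, Huang and LeFloch \cite{DHL17}, with an upwind flux. Formally it tends to \eqref{PDE} as $\kappa\to0$, and to the linear equation as $\kappa\to\infty$.
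\end{remark}

\begin{remark}
The proof uses that the drift is linear in the density, that its direction is fixed, and that $V$ is even. We make no claim for general drifts $b(t,x,u)$, nor for superpolynomially small $\eps$ when $d=\alpha=2$. The term $\sqrt{\kappa_N}$ in \eqref{M3} is the size of the fluctuations in Sznitman's computation for independent particles. We do not prove a matching lower bound for \eqref{PS}.
\end{remark}

Section \ref{Sec2} collects facts about stable processes and equation \eqref{PDE}. In Section \ref{Sec3} we prove occupation estimates for the particle system, which are used in all three ranges. Section \ref{Sec4} contains the entropy estimates for the subcritical range, and Section \ref{Sec5} the analysis of collisions for the other two. Theorem \ref{Main} is proved in Section \ref{Sec6}.

\medskip

We write $A\lesssim B$ if $A\le cB$ for a constant $c$ independent of $N$ and $\eps$. Constants may depend on $T,d,\alpha,V,\rho_0,\theta$ and may change from line to line. The norm of $L^p$ is $\|\cdot\|_p$, and $|S|$ is the Lebesgue measure of a set $S$. For $d\ge2$, $x^\perp\in\mR^{d-1}$ denotes the last $d-1$ coordinates of $x$.

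\section{Preliminaries}\label{Sec2}

\subsection{$\alpha$-stable processes and Kato norms}

Let $p_t$ be the density of $L_t$. Put $P_tF:=p_t*F$ and $R_\vartheta:=\int_0^\infty\e^{-\vartheta t}P_t\dif t$. By scaling and \cite[Theorem 2.1]{BG60} (or the Gaussian formula), $p_t\le p_t(0)=ct^{-d/\alpha}$, $\|\nabla p_t\|_1\lesssim t^{-1/\alpha}$, and
\begin{align}\label{HK}
t^{-d/\alpha}\1_{\{|x|\le2\sqrt d\,t^{1/\alpha}\}}\lesssim p_t(x)\lesssim\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}}.
\end{align}
In particular, $V_\eps\lesssim p_{\eps^\alpha}$. For $\alpha<2$, let $\nu(z)=c|z|^{-d-\alpha}$ be the L\'evy density. Set
$$
\Gamma(u)(x):=\frac12\int(u(x+z)-u(x))^2\nu(z)\dif z\quad(\alpha<2),\qquad \Gamma(u):=|\nabla u|^2\quad(\alpha=2).
$$
For $\vartheta\ge1$ we define the Dirichlet forms and the Kato norm by
$$
\cE(\psi):=\int\Gamma(\psi)\dif x,\qquad\cE_\vartheta(\psi):=\cE(\psi)+\vartheta\|\psi\|_2^2,\qquad [F]_\vartheta:=\big\|R_\vartheta|F|\big\|_\infty.
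$$

\begin{lemma}
Let $F$, $u$ and $\Da u$ be bounded Borel functions, and let $\psi\in H^{\alpha/2}(\mR^d)$. Then $\Gamma(u)$ is bounded, and
\begin{align}
\int|F|\psi^2&\le[F]_\vartheta\,\cE_\vartheta(\psi),\label{K1}\\
\int\psi^2\Da u&\le\cE(\psi)+\int\psi^2\Gamma(u),\label{K2}\\
[\Gamma(u)]_1&\le\|u\|_\infty^2+\|u\|_\infty[\Da u]_1.\label{K3}
\end{align}
\end{lemma}

\begin{proof}
The kernel of $R_\vartheta$ is nonnegative and even, and
$$
2|F(x)F(z)|^{1/2}v(x)v(z)\le|F(z)|v(x)^2+|F(x)|v(z)^2.
$$
Hence $|F|^{1/2}R_\vartheta|F|^{1/2}$ has norm at most $[F]_\vartheta$ on $L^2$. This is equivalent to \eqref{K1}.

Since $u=R_1(u-\Da u)$ and $\alpha>1$, we have $u\in C_b^1$, and so $\Gamma(u)$ is bounded. By mollification and density we may assume that $u\in C_b^\infty$ and $\psi\in C_c^\infty$. Integrate by parts, factor $\psi(x)^2-\psi(z)^2$ (or use $\nabla\psi^2=2\psi\nabla\psi$), and apply the Cauchy--Schwarz inequality. This gives
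$$
\int\psi^2\Da u\le2\,\cE(\psi)^{1/2}\Big(\int\psi^2\Gamma(u)\Big)^{1/2},
$$
and \eqref{K2} follows. Finally, $\Gamma(u)=\frac12\Da(u^2)-u\Da u$, so that
$$
R_1\Gamma(u)=\tfrac12\big(R_1(u^2)-u^2\big)-R_1(u\Da u).
$$
This implies \eqref{K3}.
\end{proof}

Let $Z:=L^1-L^2$, which has the law of $(L_{2s})_{s\ge0}$. We need the following bounds on its sausage.

\begin{lemma}\label{saus}
Let $d\ge2$, $\eps>0$, $\lambda\ge1$ and $\delta:=\lambda\eps^\alpha$. Let
$$
S:=\{y\in\mR^d: |y+Z_s|<\eps\text{ for some }s\in[0,\delta]\},\qquad S^\perp:=\{y^\perp:y\in S\}.
$$
Then, for each $q\in\mN$ and uniformly in $\eps$ and $\lambda$,
\begin{gather}
\mE|S|^q\lesssim(\lambda\eps^d)^q,\qquad\mE|S^\perp|^q\lesssim(\lambda\eps^{d-1})^q,\label{S1}\\
\mP(y\in S)\lesssim\eps^{d-\alpha}\int_0^{2\delta}p_{2s+\eps^\alpha}(y)\dif s.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tau_0:=0$ and $\tau_{l+1}:=\inf\{s>\tau_l:|Z_s-Z_{\tau_l}|>\eps\}$. Let $n$ be the number of $l\ge0$ with $\tau_l\le\delta$. Then $S$ is covered by $n$ balls of radius $2\eps$. The variables $\eps^{-\alpha}(\tau_{l+1}-\tau_l)$ are i.i.d.\ and positive, and their law does not depend on $\eps$. By Markov's inequality, $\mP(n>l)\le\e^{\lambda-cl}$ for some $c>0$. Thus $\mE n^q\lesssim\lambda^q$, which gives \eqref{S1}.

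After $y+Z$ enters the ball of radius $\eps$, it stays in the ball of radius $2\eps$ for a time $\eps^\alpha$ with probability bounded below. Hence
$$
\eps^\alpha\,\mP(y\in S)\lesssim\int_0^{2\delta}\mP(|y+Z_s|\le2\eps)\dif s.
$$
Since $\1_{\{|x|\le2\eps\}}\lesssim\eps^dp_{\eps^\alpha}(x)$ by \eqref{HK}, we get \eqref{S2}.
\end{proof}

\subsection{Some estimates for the Burgers equation}

A probability density with a Lipschitz logarithm is bounded. Under {\bf(H)}, this applies to $\rho_0$ and to the density of $(X_0^1)^\perp$.

\begin{lemma}\label{Burg}
Equation \eqref{PDE} has a smooth solution starting from $\rho_0$. Each $\rho_t$ is a probability density, $0<\rho_t\le\|\rho_0\|_\infty$, and $|\nabla^k\rho_t|\lesssim\rho_t$ on $[0,T]$ for every $k\in\mN$.
\end{lemma}

\begin{proof}
Since $t^{-1/\alpha}$ is integrable at zero, Picard iteration for
$$
\rho_t=P_t\rho_0-\int_0^t\partial_1P_{t-s}(\rho_s^2)\dif s
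$$
gives a solution of mass one in $W^{k,1}\cap W^{k,\infty}$ for all $k$. It persists as long as $\|\rho_t\|_\infty$ is bounded. Let $P_{s,t}$ be the Markov evolution operators of $\partial_t+2\rho\partial_1-\Da$. Then $\rho_t=P_{0,t}\rho_0$. Hence $0<\rho_t\le\|\rho_0\|_\infty$, and the solution is global.

Let $g:=\sum_{1\le|m|\le k}|\partial^m\rho|$. Differentiating \eqref{PDE}, and using that all derivatives of $\rho$ are bounded on $[0,T]$, we find
$$
g_t\le P_{0,t}g_0+c\int_0^tP_{s,t}g_s\dif s.
$$
Iteration gives $g_t\le\e^{ct}P_{0,t}g_0\lesssim P_{0,t}\rho_0=\rho_t$.
\end{proof}

\section{Occupation estimates for the particle system}\label{Sec3}

In Sections \ref{Sec3}--\ref{Sec5} we assume that
\begin{align}\label{poly}
\eps\ge N^{-\theta}\quad\text{if }d\ge2,
\end{align}
where $\theta:=3/(d-\alpha)$ when $d>\alpha$. For $d>\alpha$, this is automatic if $\kappa_N\le N^2$.

The process $\bX$ is Markov and exchangeable. Its generator is $\cL+B\cdot\nabla$, where
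$$
\cL:=\sum_{i=1}^N\Da_{x_i},\qquad B_i(\bx):=\frac{\be}N\sum_{j\ne i}V_\eps(x_i-x_j).
$$
Since $\partial_1V$ is odd, we have ${\rm div}B=0$. Moreover, for $d\ge2$,
\begin{align}\label{perp}
(X^i_t)^\perp=(X^i_0+L^i_t)^\perp,\ 1\le i\le N,\ \text{ are i.i.d., with a density bounded uniformly in }t.
\end{align}

For $\hat\bx=(x_2,\dots,x_N)$, let $\mu_{\hat\bx}:=N^{-1}\sum_{j\ge2}\delta_{x_j}$, and put $\hat\bX_t:=(X^2_t,\dots,X^N_t)$. A \emph{field} is a bounded Borel function $F(t,x;\hat\bx)$ on $[0,T]\times\mR^d\times\mR^{d(N-1)}$ which is symmetric in $x_2,\dots,x_N$. We abbreviate
$$
F(\bX_t):=F(t,X^1_t;\hat\bX_t).
$$
The operators $P_t$, $R_\vartheta$, $\Da$ and $\Gamma$ act on the variable $x$. The norms $[F]_\vartheta$ and $\|F\|_\infty$ of a field include a supremum over $(t,\hat\bx)$.

Let $\cW$ be the set of kernels $W=\int p_\tau\,m(\dif\tau)$, where $m$ is a nonnegative measure on $[\eps^\alpha,\infty)$ of mass at most one. For $W\in\cW$,
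\begin{align}\label{W}
\|W\|_1\le1,\qquad\|W\|_\infty\lesssim\eps^{-d},\qquad[W]_1=R_1W(0)\lesssim\int_0^\infty\frac{\e^{-t}\,\dif t}{(t+\eps^\alpha)^{d/\alpha}}\lesssim N\kappa_N.
\end{align}
Put $\gamma_0:=(\alpha-1)/(2\alpha)$.

\begin{lemma}\label{reg}
There is a symmetric Borel function $\chi(\hat\bx)\in\{0,1\}$ such that, for all $t\ge0$, $W\in\cW$ and $\vartheta\ge1$,
\begin{gather}
\eps^{-d}\,\mP\big(\chi(\hat\bX_t)=0\big)\lesssim N^{-1},\label{R1}\\
[\chi\,W*\mu_{\hat\bx}]_\vartheta\lesssim N^{-1}[W]_1+\vartheta^{-\gamma_0}\lesssim\kappa_N+\vartheta^{-\gamma_0}.\label{R2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\beta:=(1+\alpha)/2\in(1,\alpha)$. For a constant $c_0$ chosen below, set $\chi(\hat\bx)=1$ if
\begin{align}\label{R3}
\|p_s*\mu_{\hat\bx}\|_\infty\le c_0\big(N^{-1}p_s(0)+s^{-\beta/\alpha}+1\big)\quad\text{for all }s>0,
\end{align}
and $\chi(\hat\bx)=0$ otherwise. Replace $s$ by $s+\tau$ in \eqref{R3} and integrate against $\e^{-\vartheta s}\dif s\,m(\dif\tau)$. Since $1-\beta/\alpha=\gamma_0$, we get \eqref{R2}. If $d=1$ and $c_0$ is large, then \eqref{R3} holds for every $\hat\bx$.

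Let $d\ge2$. For $r=2^{-l}$, $l\ge0$, put $n_r:=k+\lceil c_1Nr^{d-\beta}\rceil$, where $k\in\mN$ and $c_1\ge1$. Suppose that a ball of radius $r$ in $\mR^{d-1}$ contains more than $n_r$ of the points $(X^i_t)^\perp$. Then one of these points has $n_r$ others within distance $2r$. By \eqref{perp}, for large $c_1$ this event has probability at most
$$
N\binom N{n_r}(cr^{d-1})^{n_r}\le N\Big(\frac{\e cNr^{d-1}}{n_r}\Big)^{n_r}\le N\Big(\frac{r^{\beta-1}}2\Big)^{n_r}.
$$
The sum over $r\le N^{-1/(2d)}$ is $\lesssim N^{1-k(\beta-1)/(2d)}$. For the remaining $O(\log N)$ values of $r$ we have $n_r\ge\sqrt N$. So we can fix $k$ such that the total probability is $\lesssim N^{-\theta d-1}$.

Outside this event, every ball of radius $r>0$ in $\mR^d$ has $\mu_{\hat\bX_t}$-measure $\lesssim N^{-1}+r^{d-\beta}$. By \eqref{HK},
$$
p_s*\mu_{\hat\bX_t}\lesssim s^{-d/\alpha}\sum_{l\ge0}2^{-l(d+\alpha)}\Big(N^{-1}+(2^ls^{1/\alpha})^{d-\beta}\Big)\lesssim N^{-1}p_s(0)+s^{-\beta/\alpha}.
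$$
This fixes $c_0$, and \eqref{R1} follows from \eqref{poly}.
\end{proof}

The next estimates contain no norm of the drift.

\begin{theorem}\label{occ}
Let $\Lambda_N:=\log(2+\kappa_N)$. If $F$, $u$ and $\Da u$ are fields and $0\le s<t\le T$, then
\begin{align}
\mE\int_0^T|F|(\bX_r)\dif r&\lesssim\Lambda_N[F]_1,\label{Kry}\\
\mE\Big|\int_s^t\Da u(\bX_r)\dif r\Big|&\lesssim\Big(\Lambda_N\,\mE\int_0^T\Gamma(u)(\bX_r)\dif r\Big)^{1/2}.\label{Ito}
\end{align}
\end{theorem}

\begin{proof}
{\bf(Step 1)} Let $G^+$ and $G^-$ be fields such that
\begin{align}\label{form}
\int G^\pm(r,x;\hat\bx)\psi(x)^2\dif x\le\cE_1(\psi)\quad\text{for all }r,\ \hat\bx\text{ and }\psi\in H^{\alpha/2}.
\end{align}
We claim that
\begin{align}\label{FK}
\mE\max_\pm\int_0^TG^\pm(\bX_r)\dif r\lesssim1+\log(1+\mE A^1_T).
\end{align}
For $\sigma\in\{+,-\}^N$, put $G_\sigma(r,\bx):=\sum_iG^{\sigma_i}(r,x_i;(x_j)_{j\ne i})$. Let $\Psi(\bx):=\prod_i(1+|x_i|)^{-d}$ and
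$$
v(r,\bx):=\mE\Big[\exp\Big(\int_r^TG_\sigma(r',\bX_{r'})\dif r'\Big)\Psi(\bX_T)\,\Big|\,\bX_r=\bx\Big].
$$
For fixed $N$ and $\eps$, we have $B\in C_b^\infty$, and $G_\sigma$ is bounded. By the Feynman--Kac formula, $v$ is the $L^2$ solution of $(\partial_r+\cL+B\cdot\nabla+G_\sigma)v=0$ with $v(T)=\Psi$. Since ${\rm div}B=0$, the energy identity and \eqref{form}, applied in each variable, give
$$
-\frac12\frac{\dif}{\dif r}\|v\|_2^2=\<\cL v,v\>+\<G_\sigma v,v\>\le N\|v\|_2^2.
$$
Therefore
$$
\mE\Big[\exp\Big(\int_0^TG_\sigma(r,\bX_r)\dif r\Big)\Psi(\bX_T)\Big]\le\|\rho_0\|_2^N\,\e^{NT}\|\Psi\|_2\le\e^{cN}.
$$
Summing over the $2^N$ values of $\sigma$ and using Jensen's inequality, we obtain
$$
\mE\max_\sigma\int_0^TG_\sigma(r,\bX_r)\dif r\le cN+d\sum_i\mE\log(1+|X^i_T|).
$$
The maximum is taken separately in each $\sigma_i$. So the left side is $N$ times the left side of \eqref{FK}. Now \eqref{FK} follows from \eqref{PS} and {\bf(H)}.

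\medskip\noindent
{\bf(Step 2)} By \eqref{K1} and \eqref{R2}, the field $G^\pm=\chi V_\eps*\mu_{\hat\bx}/(c(1+\kappa_N))$ satisfies \eqref{form} for large $c$. By \eqref{FK} and \eqref{R1}, the finite number $a:=\mE A^1_T$ satisfies
$$
a\lesssim(1+\kappa_N)\big(1+\log(1+a)\big)\lesssim(1+\kappa_N)\sqrt{1+a}.
$$
Hence
\begin{align}\label{flux}
\mE A^1_T\lesssim(1+\kappa_N)^2,
\end{align}
and the right side of \eqref{FK} is $\lesssim\Lambda_N$.

\medskip\noindent
{\bf(Step 3)} By \eqref{K1} we may take $G^\pm=|F|/[F]_1$, which gives \eqref{Kry}. By \eqref{K2} applied to $\pm\gamma u$, $\gamma>0$, we may also take $G^\pm=\1_{[s,t]}(r)(\pm\gamma\Da u-\gamma^2\Gamma(u))$. Then
$$
\gamma\,\mE\Big|\int_s^t\Da u(\bX_r)\dif r\Big|\le c\Lambda_N+\gamma^2\,\mE\int_0^T\Gamma(u)(\bX_r)\dif r.
$$
Optimizing in $\gamma$ gives \eqref{Ito}.
\end{proof}

As a consequence, a microscopic field can be replaced by a macroscopic average.

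\begin{corollary}\label{repl}
Let $W\in\cW$, and let $U$ be a field with $|U|\le W*\mu_{\hat\bx}$. Then
\begin{align}\label{C1}
\mE\int_0^T|U|(\bX_r)\dif r\lesssim\Lambda_N\big(N^{-1}[W]_1+1\big).
\end{align}
If $\kappa_N\lesssim1$, then for all $\eta\in(0,1]$ and $0\le s<t\le T$,
\begin{align}\label{C2}
\mE\Big|\int_s^t(U-P_\eta U)(\bX_r)\dif r\Big|\lesssim\big(N^{-1}[W]_1+\eta^{\gamma_0}\big)^{1/2}+N^{-1}.
\end{align}
\end{corollary}

\begin{proof}
By \eqref{W} and \eqref{R1}, replacing $U$ by $\chi U$ changes both left sides by $O(1/N)$. Then \eqref{C1} follows from \eqref{Kry} and \eqref{R2}. For \eqref{C2}, let $u:=\chi\int_0^\eta P_\tau U\dif\tau$. We have $\Da u=\chi(P_\eta U-U)$, and by \eqref{R2},
$$
\|u\|_\infty\le\e\,[\chi U]_{1/\eta}\lesssim N^{-1}[W]_1+\eta^{\gamma_0}\lesssim1,\qquad[\Da u]_1\le2[\chi U]_1\lesssim1.
$$
Thus $[\Gamma(u)]_1\lesssim N^{-1}[W]_1+\eta^{\gamma_0}$ by \eqref{K3}. Apply \eqref{Ito}, and then \eqref{Kry} with $F=\Gamma(u)$.
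\end{proof}

\section{Estimates of the relative entropy}\label{Sec4}

We drop the time index when it is fixed. Put $f:=f^N$, $h:=f/\rho^{\otimes N}$ and $\psi:=\sqrt h$. Since ${\rm div}B=0$,
\begin{align}\label{fg}
(\partial_t+B\cdot\nabla-\cL)f=0,\qquad(\partial_t+B\cdot\nabla-\cL)\rho^{\otimes N}=\Phi\,\rho^{\otimes N},
\end{align}
where
$$
\Phi(\bx):=\frac1N\sum_{i\ne j}\partial_1\log\rho(x_i)V_\eps(x_i-x_j)-2\sum_i\partial_1\rho(x_i).
$$
For fixed $N$ and $\eps$, the function $\Phi$ is bounded. By comparison, $h$ is bounded above and away from zero on $[0,T]$. The proof of Lemma \ref{Burg} also shows that $|\nabla^kf|/f$ is bounded, so that $h\in C_b^\infty$. These bounds depend on $N$ and $\eps$, and serve only to justify the computations below. Define
$$
H:=\frac1N\int f\log h,\qquad D:=\int\Gamma(\psi)\,\rho^{\otimes N},
$$
where $\Gamma$ acts on the first particle. For a bounded Borel kernel $K(x,z)$, put
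$$
\cQ(K):=\mE\iint K(x,z)\,(\delta_{X^1_t}-\rho_t)(\dif x)\,(\delta_{X^2_t}-\rho_t)(\dif z).
$$
Let $\cK$ be the set of $K$ such that $|K(x,z)|\le W(x-z)$ for some $W\in\cW$, and let
$$
M:=\sup_{K\in\cK}|\cQ(K)|<\infty.
$$

\begin{lemma}\label{ent}
There is a constant $c_2\ge1$ such that $H'+2D\le c_2(M+H+\eps^4+N^{-1})$ on $[0,T]$.
\end{lemma}

\begin{proof}
Differentiate $H$, use \eqref{fg}, and integrate by parts. The terms containing $B$ cancel, because $f\nabla\log h=\rho^{\otimes N}\nabla h$. We get
$$
NH'=\int(h\cL\log h-\cL h)\rho^{\otimes N}-\int f\Phi\le-2ND-\int f\Phi.
$$
For $\alpha<2$ the inequality comes from $a\log(b/a)-(b-a)\le-(\sqrt b-\sqrt a)^2$. For $\alpha=2$ the first integral equals $-4ND$.

Let $K(x,z):=\partial_1\log\rho(x)V_\eps(x-z)$, so that $K\in c\,\cK$ by Lemma \ref{Burg}. Since $V$ is even,
$$
\int\partial_1\rho\;V_\eps*\rho=\int\rho\;V_\eps*\partial_1\rho=0.
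$$
Expanding $\cQ(K)$, we therefore find
$$
\frac1N\int f\Phi=\frac{N-1}N\cQ(K)+\mE g_\eps(X^1_t)+O(N^{-1}),
$$
where $g_\eps:=\partial_1\log\rho\,(V_\eps*\rho-\rho)+V_\eps*\partial_1\rho-\partial_1\rho$. We have $\int g_\eps\rho=0$ and $\|g_\eps\|_\infty\lesssim\eps^2$. Superadditivity of the relative entropy with respect to a product measure, together with Pinsker's inequality, gives
\begin{align}\label{Pin}
\|f^{N,k}-\rho^{\otimes k}\|_1\le2\sqrt{kH}.
\end{align}
Hence $|\mE g_\eps(X^1_t)|\lesssim\eps^2\sqrt H\le H+\eps^4$.
\end{proof}

It remains to estimate $M$. We begin with less singular kernels. Inequality \eqref{JW} is a consequence of \cite[Theorem 4]{JW18}; we include a short proof. Let
$$
\zeta_{\hat\bx}:=\frac1{N-1}\sum_{j\ge2}\delta_{x_j}-\rho.
$$

\begin{lemma}
For every bounded Borel kernel $K$,
\begin{align}\label{JW}
|\cQ(K)|\lesssim\|K\|_\infty(H+N^{-1}).
\end{align}
If $|K(x,z)|\le R_1W(x-z)$ for some $W\in\cW$, then for all $s\in(0,1]$,
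\begin{align}\label{mid}
\Big|\mE\iint K\,\dif\zeta_{\hat\bX_t}\dif\zeta_{\hat\bX_t}\Big|\lesssim sM+s^{-d/\alpha}(H+\kappa_N).
\end{align}
\end{lemma}

\begin{proof}
Let $K^\circ(x,z):=\iint K\,\dif(\delta_x-\rho)\dif(\delta_z-\rho)$. We may assume $\|K\|_\infty\le1/4$, so that $|K^\circ|\le1$. Put
$$
n:=\lfloor N/2\rfloor,\qquad v(z):=\frac1n\sum_{i\le n}K^\circ(x_i,z),\qquad \Sigma:=\sum_{n<j\le2n}v(x_j).
$$
Then $\int f\Sigma=n\cQ(K)$. Under $\rho^{\otimes N}$, and given $x_1,\dots,x_n$, the terms of $\Sigma$ are independent, centered and bounded by one. Using $\e^a\le1+a+a^2$ for $|a|\le1$, and then Jensen's inequality, we get
$$
\int\e^{\pm\Sigma/2}\rho^{\otimes N}\le\int\exp\Big(\frac n4\int v^2\rho\Big)\rho^{\otimes n}\le\sup_z\int\e^{nv(z)^2/4}\rho^{\otimes n}\le3.
$$
The last step is Hoeffding's bound $\rho^{\otimes n}(nv(z)^2>a)\le2\e^{-a/2}$. The entropy inequality now gives $n|\cQ(K)|/2\le NH+\log3$, which is \eqref{JW}.

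By exchangeability, the left side of \eqref{mid} is at most $|\cQ(K)|+4\|K\|_\infty/(N-1)$. The second term is $\lesssim\kappa_N$ by \eqref{W}. Split $R_1W=(\int_0^s+\int_s^\infty)\e^{-\tau}P_\tau W\dif\tau$, and split $K=K_1+K_2$ in the same proportions. Then $K_1\in s\,\cK$ and $\|K_2\|_\infty\lesssim s^{-d/\alpha}$. We conclude by \eqref{JW} and $N^{-1}\lesssim\kappa_N$.
\end{proof}

We next localize $\psi$. Divide $\mR^d$ into cubes $Q$ of side $\ell\in(0,1]$, and put $\vartheta:=\ell^{-\alpha}$ and $\rho_Q:=\sup_Q\rho$. By Lemma \ref{Burg}, $\rho\gtrsim\rho_Q$ on $Q$. Let $\Pi$ be the operator which averages over each cube with respect to $\rho$. For fixed $\hat\bx$, write
$$
\psi(\cdot,\hat\bx)=\psi_Q+\phi_Q\quad\text{on }Q,
$$
where the constant $\psi_Q$ is the value of $\Pi\psi$ on $Q$.

We apply the Poincar\'e inequality and the extension theorem for $H^{\alpha/2}$ on the unit cube (see \cite[Theorem 5.4]{DPV12} for $\alpha<2$), and rescale. This extends $\phi_Q$ to $\mR^d$ in such a way that
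\begin{align}\label{ext}
\rho_Q\,\cE_\vartheta(\phi_Q)\lesssim D_Q(\hat\bx):=\int_Q\Gamma(\psi)\rho\,\dif x.
\end{align}
By Jensen's inequality,
\begin{align}\label{mean}
\rho_Q\psi_Q^2\lesssim\ell^{-d}\hat h(\hat\bx),\qquad\text{where }\ \hat h(\hat\bx):=\int h(x,\hat\bx)\rho(x)\dif x.
\end{align}
The constants do not depend on $\ell$. Note that $\hat h\rho^{\otimes(N-1)}$ is the density of $\hat\bX_t$, and that $\int\sum_QD_Q\,\rho^{\otimes(N-1)}=D$.

\begin{proposition}\label{key}
For every $\gamma\in(0,1]$ there are $\kappa_*\in(0,1]$ and $c_\gamma>0$ such that, if $\kappa_N\le\kappa_*$,
$$
M\le\gamma D+c_\gamma(H+\kappa_N)\quad\text{on }[0,T].
$$
\end{proposition}

\begin{proof}
Let $|K(x,z)|\le W(x-z)$ with $W\in\cW$, and put $U(x;\hat\bx):=\int K(x,z)\zeta_{\hat\bx}(\dif z)$. By exchangeability, $\cQ(K)=\mE[U(\bX_t)-\int U(x;\hat\bX_t)\rho(x)\dif x]$. Hence
$$
\cQ(K)=\cQ(\Pi K)+\mE(U-\Pi U)(\bX_t),
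$$
where $\Pi$ acts on $x$. Since $\|\Pi K\|_\infty\lesssim\ell^{-d}$, the first term is $O(\ell^{-d}(H+N^{-1}))$ by \eqref{JW}. We have $\int_Q(U-\Pi U)\rho=\int_Q\phi_Q\rho=0$. So, by \eqref{R1}, the second term equals $I_1+I_2+O(N^{-1})$, where
\begin{align*}
I_1&:=\int\chi\sum_Q\Big(\int_Q(U-\Pi U)\phi_Q^2\,\rho\,\dif x\Big)\rho^{\otimes(N-1)}\dif\hat\bx,\\
I_2&:=2\int\chi\sum_Q\psi_Q\Big(\int_QU\phi_Q\,\rho\,\dif x\Big)\rho^{\otimes(N-1)}\dif\hat\bx.
\end{align*}

For $I_1$, note that $|U|\le2W*\mu_{\hat\bx}+\|\rho\|_\infty$. By \eqref{R2}, $[\chi U]_\vartheta\lesssim\kappa_N+\vartheta^{-\gamma_0}$. By \eqref{HK}, the kernel of $R_\vartheta$ is $\gtrsim\vartheta^{-1}\ell^{-d}$ on $\{|x|\le\sqrt d\,\ell\}$, and so $\chi|\Pi U|\lesssim\vartheta[\chi U]_\vartheta$. Thus \eqref{K1} and \eqref{ext} give
$$
|I_1|\lesssim(\kappa_N+\ell^{\alpha\gamma_0})D.
$$

For $I_2$, put $U_Q:=\1_QU\rho/\rho_Q$. By \eqref{ext} and \eqref{mean},
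$$
\Big|\psi_Q\int_QU\phi_Q\rho\Big|\le\psi_Q\rho_Q\<U_Q,R_1U_Q\>^{1/2}\cE_1(\phi_Q)^{1/2}\lesssim\Big(\ell^{-d}\hat h\,\<U_Q,R_1U_Q\>\,D_Q\Big)^{1/2}.
$$
By the Cauchy--Schwarz inequality in $(Q,\hat\bx)$,
$$
|I_2|^2\lesssim\ell^{-d}D\;\mE\sum_Q\<U_Q,R_1U_Q\>(\hat\bX_t).
$$
Inserting the definition of $U$, we see that $\sum_Q\<U_Q,R_1U_Q\>=\iint\widetilde K\,\dif\zeta_{\hat\bx}\dif\zeta_{\hat\bx}$ for a kernel with $|\widetilde K(z,z')|\le R_1(W*W)(z-z')$. Since $W*W\in\cW$, we can apply \eqref{mid}.

Take the supremum over $K\in\cK$ and use Young's inequality. For all $\ell,s\in(0,1]$ we get
$$
M\le c(\kappa_N+\ell^{\alpha\gamma_0})D+\frac\gamma4D+\frac{c}{\gamma\ell^{d}}\Big(sM+s^{-d/\alpha}(H+\kappa_N)\Big),
$$
with $c$ independent of $\ell$, $s$ and $\gamma$. Choose $\kappa_*$ and $\ell$ such that $c(\kappa_*+\ell^{\alpha\gamma_0})\le\gamma/4$. Then choose $s$ such that $cs\le\gamma\ell^d/2$. Since $M$ is finite, the result follows.
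\end{proof}

\section{Estimates of collisions}\label{Sec5}

In this section $d>\alpha$ and $\inf_N\kappa_N>0$. Thus $N\lesssim\eps^{\alpha-d}$ and $\eps\to0$. Put
$$
\lambda:=\eps^{-(\alpha-1)/2},\qquad\delta:=\lambda\eps^\alpha,\qquad\omega:=N\lambda\eps^{d-1}\lesssim\eps^{(\alpha-1)/2}.
$$
A time interval of length $\delta$ is much longer than one encounter. We shall see that it is still so short that the system splits into small groups on it. Let $(\cF_t)$ be the filtration generated by the initial values and the noises.

\subsection{Clusters}

Fix $t\ge0$, and consider the free paths
$$
\widetilde X^i_s:=X^i_t+L^i_{t+s}-L^i_t,\qquad s\in[0,\delta].
$$
We call $i\ne j$ \emph{neighbors} if $|(\widetilde X^i_s-\widetilde X^j_s)^\perp|<\eps$ for some $s\in[0,\delta]$. We say that they \emph{collide} if $|\widetilde X^i_s-\widetilde X^j_s|<\eps$ for some $s\in[0,\delta]$. Let $S_{ij}$ be the sausage of Lemma \ref{saus}, built from the increments of $L^i-L^j$ after time $t$. Then these two events are $\{(X^i_t-X^j_t)^\perp\in S_{ij}^\perp\}$ and $\{X^i_t-X^j_t\in S_{ij}\}$. A \emph{cluster} is a connected component of the graph of neighbors.

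Since $(X^i_{t+s})^\perp=(\widetilde X^i_s)^\perp$, different clusters do not interact during $[t,t+\delta]$. For a fixed noise, \eqref{PS} is an ordinary differential equation with Lipschitz coefficients. Its uniqueness gives two facts.
\begin{enumerate}
\item[\bf(a)] A cluster without a colliding pair follows its free paths.
\item[\bf(b)] If $\{i,j\}$ is a cluster, then $X^i-X^j$ moves freely, because $V$ is even. Hence
$$
X^i_{t+\delta}=\widetilde X^i_\delta+a_{ij}\be,\qquad\text{where }\ a_{ij}:=\frac1N\int_0^\delta V_\eps(\widetilde X^i_s-\widetilde X^j_s)\dif s.
$$
\end{enumerate}
We define $a_{ij}$ by this formula for all $i\ne j$. It vanishes unless $i$ and $j$ collide.

Let $n^i_t$ be the number of particles colliding with $i$. Then $\mE[n^1_t|\cF_t]=\delta\,C(\bX_t)$, where
$$
C(x;\hat\bx):=\delta^{-1}\sum_{j\ge2}\mP(x-x_j\in S).
$$
Put $W_N:=(2\delta)^{-1}\int_0^{2\delta}p_{2s+\eps^\alpha}\dif s\in\cW$ and $\gamma_1:=(d/\alpha-1)\wedge\frac12$. By \eqref{S2} and a change of variables,
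\begin{align}\label{CW}
C\lesssim\kappa_N^{-1}\,W_N*\mu_{\hat\bx},\qquad\frac{[W_N]_1}N\lesssim\frac{\kappa_N}\lambda\int_0^{2\lambda}(1+s)^{1-d/\alpha}\dif s\lesssim\kappa_N\lambda^{-\gamma_1}.
\end{align}
Therefore, by \eqref{C1},
\begin{align}\label{count}
\mE\int_0^TC(\bX_r)\dif r\lesssim\Lambda_N\big(\lambda^{-\gamma_1}+\kappa_N^{-1}\big).
\end{align}

\begin{lemma}
There is $k_0\in\mN$ such that the event $\Omega_t$ that all clusters have at most $k_0$ elements satisfies
\begin{align}\label{clus}
\mP(\Omega_t^c)\lesssim\delta N^{-2},\qquad t\ge0.
\end{align}
Moreover, for $0\le s\le t\le T$,
\begin{align}\label{move}
\mP(A^1_{t+\delta}>A^1_t)\lesssim\omega,\qquad\mP(A^1_t>A^1_s)\lesssim\omega+N^{-2}+\mE\int_s^tC(\bX_r)\dif r.
\end{align}
\end{lemma}

\begin{proof}
A cluster with more than $k$ elements contains a tree with $k$ edges, and there are $\lesssim N^{k+1}$ such trees. Fix one of them, and condition on the increments of the noises after time $t$. Using \eqref{perp}, integrate out the leaves one after another. The probability that all edges of the tree join neighbors is then at most
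$$
c\,\mE\prod_{\text{edges }ij}|S^\perp_{ij}|\lesssim(\lambda\eps^{d-1})^k,
$$
by H\"older's inequality and \eqref{S1}. So $\mP(\Omega_t^c)\lesssim N\omega^{k_0}$. This gives \eqref{clus} if $k_0(\alpha-1)/2\ge\alpha+3(d-\alpha)$. In the same way, particle $1$ has a neighbor with probability $\lesssim\omega$. This is the first bound in \eqref{move}.

By {\bf(a)}, on $\Omega_r$ at most $k_0\sum_in^i_r$ indices $i$ satisfy $A^i_{r+\delta}>A^i_r$. By exchangeability,
$$
\mP(A^1_{r+\delta}>A^1_r)\le k_0\delta\,\mE C(\bX_r)+\mP(\Omega_r^c).
$$
If the support of $\dif A^1$ contains a point $r_0\in(s+\delta,t)$, then $A^1_{r+\delta}>A^1_r$ for all $r\in(r_0-\delta,r_0)$. Hence
$$
\mP(A^1_t>A^1_s)\le\mP(A^1_{s+\delta}>A^1_s)+\frac1\delta\int_s^t\mP(A^1_{r+\delta}>A^1_r)\dif r,
$$
and the second bound in \eqref{move} follows.
\end{proof}

\subsection{Binary collisions}

In the rest of this section, $\kappa_N\to\kappa\in(0,\infty)$. By \eqref{CW} and \eqref{C2}, every sequence of fields $U$ with $|U|\lesssim C$ satisfies
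\begin{align}\label{repC}
\limsup_{N\to\infty}\mE\Big|\int_s^t(U-P_\eta U)(\bX_r)\dif r\Big|\lesssim\eta^{\gamma_0/2},\qquad\eta\in(0,1].
\end{align}
Here the factor $\lambda^{-\gamma_1}$ in \eqref{CW} is essential. For the drift $V_\eps*\mu_{\hat\bx}$ itself, the bound \eqref{C2} is only of order one.

We first show that collisions in larger clusters are rare. Let $\tilde n^i_t$ be the number of $j$ which collide with $i$ and have a neighbor other than $i$.

\begin{lemma}\label{three}
We have $\lim_{N\to\infty}\delta^{-1}\int_0^T\mE\tilde n^1_r\,\dif r=0$.
\end{lemma}

\begin{proof}
We have $\mE[\tilde n^1_r|\cF_r]=\delta\,\widetilde C(\bX_r)$ for a field with $0\le\widetilde C\le C$. The event that $j$ has a neighbor other than $1$ does not involve the position of particle $1$. Integrating over this position, and using \eqref{perp} and \eqref{S1}, we get
$$
\mE\int\widetilde C(x;\hat\bX_r)\dif x\lesssim\frac{N^2}\delta\,\mE\big[|S_{12}|\,|S_{23}^\perp|\big]\lesssim\frac{N^2\lambda^2\eps^{2d-1}}\delta=\frac\omega{\kappa_N}.
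$$
Thus $\mE P_\eta\widetilde C(\bX_r)\lesssim\eta^{-d/\alpha}\omega$, which tends to zero. Apply \eqref{repC} to $\widetilde C$ and let $\eta\to0$.
\end{proof}

Next we compute the effect of one collision. Let $\fa_s:=\int_0^sV(Y+Z_r)\dif r$, where $Y$ has density $V$ and is independent of $Z$. Then $\fa_\infty$ has the law of $\fa$.

\begin{lemma}\label{two}
For $F\in C_b^1([0,\infty))$ with $F(0)=0$, and for every $\lambda\ge1$,
\begin{align}\label{id}
\frac1\lambda\,\mE\int_{\mR^d}F\Big(\int_0^\lambda V(y+Z_s)\dif s\Big)\dif y=\frac1\lambda\int_0^\lambda\mE F'(\fa_s)\dif s.
\end{align}
Moreover, there is a finite measure $\varpi$ on $(0,\infty)$ such that $\int F\dif\varpi=\mE F'(\fa)$ for all such $F$. In particular, \eqref{jump} holds.
\end{lemma}

\begin{proof}
By the chain rule,
$$
F\Big(\int_0^\lambda V(y+Z_s)\dif s\Big)=\int_0^\lambda V(y+Z_s)F'\Big(\int_s^\lambda V(y+Z_r)\dif r\Big)\dif s.
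$$
Integrate in $y$ and, for each $s$, take $y+Z_s$ as the new variable. Since $Z$ has stationary increments, the expectation equals $\int_0^\lambda\mE F'(\fa_{\lambda-s})\dif s$. This proves \eqref{id}.

The left side of \eqref{id} is $\int F\dif\varpi_\lambda$ for a measure $\varpi_\lambda$ on $(0,\infty)$. Its mass is bounded uniformly in $\lambda$, by \eqref{S1} with $\eps=1$, and its first moment is one. So $\varpi_\lambda$ has a weak limit point on $[0,\infty)$ as $\lambda\to\infty$. Let $\varpi$ be its restriction to $(0,\infty)$. The right side of \eqref{id} tends to $\mE F'(\fa)$, which gives the second claim. For \eqref{jump}, take $F(a)=\kappa^{-1}(\varphi(x+\kappa a\be)-\varphi(x))$.
\end{proof}

Let $\mu^N_t:=N^{-1}\sum_i\delta_{X^i_t}$. We can now derive an approximate form of $({\rm MP}_\kappa)$.

\begin{proposition}\label{amp}
Let $\varphi\in C_c^\infty(\mR^d)$ and $0\le s<t\le T$. For each $N$, let $w_1,\dots,w_N$ be $\cF_s$-measurable with values in $[0,1]$, and put $\mu^w_r:=N^{-1}\sum_iw_i\delta_{X^i_r}$. Then, for $\eta\in(0,1]$,
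$$
\limsup_{N\to\infty}\mE\Big|\<\mu^w_t-\mu^w_s,\varphi\>-\int_s^t\big\<\mu^w_r,\Da\varphi+P_\eta(\mu^N_r\cJ_\kappa\varphi)\big\>\dif r\Big|\le c_\varphi\,\eta^{\gamma_0/2}.
$$
\end{proposition}

\begin{proof}
Constants may depend on $\varphi$, and $o(1)$ denotes a term which tends to zero in $L^1(\mP)$ as $N\to\infty$.

\medskip\noindent
{\bf(Step 1)} For $r'\in[r,r+\delta]$, the first bound in \eqref{move} gives $\mE|\varphi(X^1_{r'})-\varphi(X^1_r)|\lesssim\omega+\delta^{1/\alpha}$. Hence
$$
\<\mu^w_t-\mu^w_s,\varphi\>=\frac1\delta\int_s^t\<\mu^w_{r+\delta}-\mu^w_r,\varphi\>\dif r+o(1).
$$
With the free paths started at time $r$, write $\varphi(X^i_{r+\delta})-\varphi(X^i_r)=\xi^i_r+\beta^i_r+\epsilon^i_r$, where
$$
\xi^i_r:=\varphi(\widetilde X^i_\delta)-\varphi(X^i_r),\qquad\beta^i_r:=\sum_{j\ne i}\big(\varphi(\widetilde X^i_\delta+a_{ij}\be)-\varphi(\widetilde X^i_\delta)\big).
$$
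We always have $|\epsilon^i_r|\lesssim1+n^i_r$. By {\bf(a)} and {\bf(b)}, $\epsilon^i_r=0$ unless the cluster of $i$ has at least three elements and contains a colliding pair. In that case one member of the pair has a neighbor outside the pair, so $\tilde n^j_r\ge1$ for the other member $j$. Therefore $\sum_i|\epsilon^i_r|\lesssim\sum_j\tilde n^j_r$ on $\Omega_r$. By \eqref{clus} and Lemma \ref{three},
$$
\<\mu^w_t-\mu^w_s,\varphi\>=\frac1\delta\int_s^t\Theta_r\dif r+o(1),\qquad\text{where }\ \Theta_r:=\frac1N\sum_iw_i(\xi^i_r+\beta^i_r).
$$

\medskip\noindent
{\bf(Step 2)} Given $\cF_r$, the variable $\Theta_r$ is a function of $N$ independent noise paths. Deleting all terms which involve the $i$-th path changes it by at most $c(|\xi^i_r|+n^i_r)/N$. We have $\mE|\xi^1_r|^2\lesssim\mE(1\wedge|L_\delta|^2)\lesssim\delta$ and $\mE(n^1_r)^2\le k_0\mE n^1_r+N^2\mP(\Omega_r^c)$. By the Efron--Stein inequality,
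$$
\mE\,{\rm Var}(\Theta_r|\cF_r)\lesssim\frac\delta N\big(1+\mE C(\bX_r)\big).
$$
The variables $\Theta_r-\mE[\Theta_r|\cF_r]$ are orthogonal at time distances larger than $\delta$. So, by \eqref{count},
$$
\mE\Big|\frac1\delta\int_s^t\big(\Theta_r-\mE[\Theta_r|\cF_r]\big)\dif r\Big|^2\le\frac2\delta\int_s^t\mE\,{\rm Var}(\Theta_r|\cF_r)\dif r\lesssim\frac1N.
$$

\medskip\noindent
{\bf(Step 3)} It remains to compute the conditional means. First, $\mE[\xi^i_r|\cF_r]=(P_\delta\varphi-\varphi)(X^i_r)$, and $\delta^{-1}(P_\delta\varphi-\varphi)\to\Da\varphi$ uniformly. Next, $\delta^{-1}\mE[\beta^1_r|\cF_r]=U(\bX_r)$, where $U(x;\hat\bx):=\int K_N(x,z)\mu_{\hat\bx}(\dif z)$ and
\begin{align*}
K_N(x,z)&:=\frac N\delta\,\mE\big[\varphi(x+L^1_\delta+a(x-z)\be)-\varphi(x+L^1_\delta)\big],\\
a(y)&:=\frac1N\int_0^\delta V_\eps(y+Z_\tau)\dif\tau.
\end{align*}
Clearly $|U|\lesssim C$. By \eqref{repC} and exchangeability, we may replace $U$ by $P_\eta U$ for every particle, with an error $\lesssim\eta^{\gamma_0/2}$ in the limit.

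Fix $\eta$. For every path of $Z$, the function $(N/\delta)a(y)$ is a probability density supported in $\{|y|\le\eps+\sup_{\tau\le\delta}|Z_\tau|\}$. We have
$$
P_\eta K_N(\cdot,z)(x)=\mE\int\frac N\delta a(y)\,p_\eta(x-z-y)\int_0^1\partial_1\varphi\big(z+y+L^1_\delta+va(y)\be\big)\dif v\,\dif y.
$$
Both $\sup_{\tau\le\delta}|Z_\tau|$ and $L^1_\delta$ tend to zero in probability, and $p_\eta$, $\partial_1\varphi$ are bounded and Lipschitz. So, up to an error which vanishes uniformly in $(x,z)$, the last expression equals
$$
p_\eta(x-z)\,\frac N\delta\,\mE\int\big(\varphi(z+a(y)\be)-\varphi(z)\big)\dif y=p_\eta(x-z)\,\frac1\lambda\int_0^\lambda\mE\,\partial_1\varphi(z+\kappa_N\fa_\tau\be)\dif\tau.
$$
For this equality, note that $a(\eps y)$ has the law of $\kappa_N\int_0^\lambda V(y+Z_\tau)\dif\tau$ and that $N\eps^d/\delta=(\lambda\kappa_N)^{-1}$, and apply \eqref{id}. The right side converges uniformly to $p_\eta(x-z)\cJ_\kappa\varphi(z)$. Hence $P_\eta U(\bX_r)-P_\eta(\mu^N_r\cJ_\kappa\varphi)(X^1_r)\to0$ uniformly, and the same holds for every particle. This proves the proposition.
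\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Sec6}

We first settle the uniqueness of the critical limit.

\begin{lemma}\label{uniq}
Problem $({\rm MP}_\kappa)$ has at most one solution. Its density solves \eqref{PDEk} and is bounded by $\|\rho_0\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{jump}, the adjoint $\cJ_\kappa^*g=\kappa^{-1}\int(g(\cdot-\kappa a\be)-g)\varpi(\dif a)$ is bounded on $L^1$. Let $u$ be the density of a solution. Taking expectations in (ii) and using \eqref{defJ}, we get \eqref{PDEk}. Since $u^2\in L^1([0,T]\times\mR^d)$, Duhamel's formula gives
$$
u_t=P_t\rho_0+\int_0^tP_{t-r}\cJ^*_\kappa(u_r^2)\dif r.
$$
Let $v$ be the density of another solution, or the constant $\|\rho_0\|_\infty$. By Kato's inequality for the heat equation with an integrable source,
$$
\|(u_t-v_t)^+\|_1\le\int_0^t\!\!\int\1_{\{u_r>v_r\}}\cJ_\kappa^*(u_r^2-v_r^2)\,\dif x\,\dif r.
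$$
The function $g:=u_r^2-v_r^2$ is positive exactly on $\{u_r>v_r\}$, and $\int_{\{g>0\}}g(x-\kappa a\be)\dif x\le\|g^+\|_1$. So the right side is nonpositive. Hence $u$ is unique and $u\le\|\rho_0\|_\infty$.

Now let $w$ be a bounded function of $(X_{s_1},\dots,X_{s_n})$, where $s_1,\dots,s_n\le s$. By (ii), the measures $m_t:=\mE_\mQ[w\,\delta_{X_t}]$ satisfy
$$
m_t=P_{t-s}m_s+\int_s^tP_{t-r}\cJ^*_\kappa(u_rm_r)\dif r,\qquad t\ge s.
$$
Since $u$ is bounded, Gronwall's inequality in total variation shows that $m_s$ determines $m_t$. By induction on $n$, all finite dimensional distributions of $\mQ$ are determined.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{Main}]
{\bf(Subcritical range)} Take $\gamma=1/c_2$ in Proposition \ref{key}, and let $\kappa_N\le\kappa_*$. Then \eqref{poly} holds. By Lemma \ref{ent}, $H'+D\le c(H+\kappa_N+\eps^4)$, and $H(0)=0$. Gronwall's inequality yields
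\begin{align}\label{HD}
\sup_{t\le T}H(t)+\int_0^TD(t)\dif t\lesssim\kappa_N+\eps^4.
\end{align}
This is \eqref{M1}, and \eqref{M2} follows from \eqref{Pin}.

For \eqref{M3}, define the fields
$$
U:=V_\eps*\zeta_{\hat\bx},\qquad u:=\chi R_1U,\qquad F:=u^2+\Gamma(u).
$$
Then $\chi U=u-\Da u$. By \eqref{R2}, we have $\|u\|_\infty\le[\chi U]_1\lesssim1$. Hence $[\Da u]_1\lesssim1$, and $[F]_1\lesssim1$ by \eqref{K3}. Use the cubes of Section \ref{Sec4} with $\ell=1$. By \eqref{K1}, \eqref{ext} and \eqref{mean}, for every $\hat\bx$,
$$
\int F\psi^2\rho\,\dif x\le2\sum_Q\rho_Q\int_QF(\psi_Q^2+\phi_Q^2)\dif x\lesssim\hat h\int F\dif x+\sum_QD_Q.
$$
Moreover,
$$
\int F\dif x=\cE_1(u)\le\<U,R_1U\>=\iint R_1(V_\eps*V_\eps)(z-z')\,\zeta_{\hat\bx}(\dif z)\zeta_{\hat\bx}(\dif z').
$$
Integrate against $\rho^{\otimes(N-1)}$. By \eqref{mid} with $s=1$ and Proposition \ref{key},
$$
\mE F(\bX_t)\lesssim M+H+\kappa_N+D\lesssim H+D+\kappa_N.
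$$
Combining this with \eqref{R1}, \eqref{Ito} and \eqref{HD}, we obtain
$$
\mE\Big|\int_0^tU(\bX_r)\dif r\Big|\lesssim\frac1N+\Big(\mE\int_0^TF(\bX_r)\dif r\Big)^{1/2}\lesssim\sqrt{\kappa_N}+\eps^2.
$$
Finally,
$$
X^1_t-\bar X^1_t=\be\int_0^t\Big(\frac{N-1}N\big(U(\bX_r)+V_\eps*\rho_r(X^1_r)\big)-\rho_r(\bar X^1_r)\Big)\dif r.
$$
The function $\rho_r$ is bounded and Lipschitz, and $\|V_\eps*\rho_r-\rho_r\|_\infty\lesssim\eps^2$. Therefore
$$
\mE|X^1_t-\bar X^1_t|\lesssim\sqrt{\kappa_N}+\eps^2+\int_0^t\mE|X^1_r-\bar X^1_r|\dif r,
$$
and \eqref{M3} follows from Gronwall's inequality.

\medskip\noindent
{\bf(Critical range)} Condition \eqref{poly} holds for large $N$. Let $\mathbb M$ be the space of finite nonnegative measures on $[0,T]$, with the weak topology. On $E:=\mR^d\times\mD\times\mathbb M$, define the c\`adl\`ag process
$$
X_t(x,l,a):=x+l_t+a([0,t])\be.
$$
Let $\Xi_N$ be the empirical measure of the points $(X^i_0,L^i,\dif A^i)\in E$. By \eqref{flux}, the laws of $(X^1_0,L^1,\dif A^1)$ are tight. Hence so are the laws of $\Xi_N$; see \cite[Proposition I.2.2]{Sz91}. Let $\Xi$ be the limit in law of a subsequence, and let $\mu_t$ be the law of $X_t$ under $\Xi$.

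We have $P_\eta C\lesssim\eta^{-d/\alpha}$ by \eqref{CW}. So \eqref{move} and \eqref{repC} give
$$
\limsup_{N\to\infty}\mP(A^1_t>A^1_s)\lesssim\eta^{\gamma_0/2}+\eta^{-d/\alpha}(t-s),\qquad\eta\in(0,1].
$$
The set $\{a:a(I)>0\}$ is open in $\mathbb M$ whenever $I$ is relatively open in $[0,T]$. It follows that $\mE\,\Xi(a(\{t\})>0)=0$ for every $t\in[0,T]$. The process $L$ has no fixed jump times either. Thus, for each $t$, almost surely the map $X_t$ is continuous at $\Xi$-a.e.\ point of $E$. By the law of large numbers, $\mu_0=\rho_0\,\dif x$.

For fixed $\eta$ and large $N$, we have $p_{2\eta}\in\cW$. By \eqref{C1},
$$
\mE\int_0^T\|P_\eta\mu^N_r\|_2^2\dif r=\mE\int_0^Tp_{2\eta}*\mu_{\hat\bX_r}(X^1_r)\dif r+\frac{Tp_{2\eta}(0)}N\lesssim1+\frac{p_{2\eta}(0)}N.
$$
Let $N\to\infty$ and then $\eta\to0$. We find that, almost surely, $\mu_r=u_r\dif x$ for a.e.\ $r$, with $u\in L^2([0,T]\times\mR^d)$.

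Let $w$ be a continuous $[0,1]$-valued function of $(X_{s_1},\dots,X_{s_n})$, where $s_1,\dots,s_n\le s$. Apply Proposition \ref{amp} with $w_i:=w(X^i)$. The expression there is a bounded functional of $\Xi_N$, which is almost surely continuous at $\Xi$. Hence
$$
\mE\Big|\int_Ew\Big(\varphi(X_t)-\varphi(X_s)-\int_s^t\big(\Da\varphi+P_\eta(u_r\cJ_\kappa\varphi)\big)(X_r)\dif r\Big)\dif\Xi\Big|\le c_\varphi\,\eta^{\gamma_0/2}.
$$
As $\eta\to0$, $P_\eta(u\cJ_\kappa\varphi)\to u\cJ_\kappa\varphi$ in $L^2([0,T]\times\mR^d)$. The density $u$ of $X$ under $\Xi$ lies in the same space. So Fatou's lemma gives, almost surely,
$$
\int_Ew\Big(\varphi(X_t)-\varphi(X_s)-\int_s^t(\Da\varphi+u_r\cJ_\kappa\varphi)(X_r)\dif r\Big)\dif\Xi=0.
$$
We use this for a countable determining family of $(w,\varphi,s,t)$. By right continuity, the law of $X$ under $\Xi$ almost surely solves $({\rm MP}_\kappa)$. By Lemma \ref{uniq}, it is a deterministic measure $\mQ_\kappa$, independent of the subsequence.

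Consequently, for any $t_1,\dots,t_n$, the empirical measure of $(X^i_{t_1},\dots,X^i_{t_n})$, $1\le i\le N$, converges in probability to the corresponding marginal of $\mQ_\kappa$. By exchangeability, this is equivalent to the asserted convergence for every $k$; see again \cite[Proposition I.2.2]{Sz91}.

\medskip\noindent
{\bf(Supercritical range)} First consider those $N$ for which \eqref{poly} holds. By \eqref{move} and \eqref{count},
$$
\mP(A^1_T>0)\lesssim\omega+N^{-2}+\big(\lambda^{-\gamma_1}+\kappa_N^{-1}\big)\log(2+\kappa_N).
$$
This tends to zero, because $\kappa_N\to\infty$, $\log(2+\kappa_N)\lesssim\log(1/\eps)$ and $\lambda=\eps^{-(\alpha-1)/2}$.

For the other $N$ we have $\eps^{d-\alpha}<N^{-3}$. Apply \eqref{S1} with $\lambda=1\vee T\eps^{-\alpha}$. The probability that two of the paths $X^i_0+L^i$ come within distance $\eps$ before time $T$ is $\lesssim N^2\eps^{d-\alpha}\le1/N$. Outside this event, the free paths solve \eqref{PS} on $[0,T]$.

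\medskip\noindent
{\bf(Sharpness)} If $N\eps^{d-\alpha}\to\infty$, the convergence follows from \eqref{M2}. Otherwise $\kappa_N\to\kappa\in(0,\infty]$ along a subsequence. Suppose that the law of $X^1_t$ nevertheless converges to $\rho_t\dif x$ for all $t\in[0,T]$. Then $\rho$ solves both \eqref{PDE} and $\partial_t\rho=\Da\rho-\partial_1g$, where
$$
g_t:=\mE\big[\rho_t(\cdot-\kappa\fa\be)^2\big]\ \text{ if }\kappa<\infty,\qquad g_t:=0\ \text{ if }\kappa=\infty.
$$
So $\partial_1(\rho_t^2-g_t)=0$ for a.e.\ $t$. Since $\rho_t^2-g_t\in L^1$, this means that $g_t=\rho_t^2$. This is impossible if $\kappa=\infty$. If $\kappa<\infty$, then $\fa>0$ a.s.\ gives
$$
\int\arctan(x\cdot\be)\,g_t(x)\dif x>\int\arctan(x\cdot\be)\,\rho_t(x)^2\dif x,
$$
which is again a contradiction.
\end{proof}

\end{document}
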